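\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,parskip}
\usepackage[top=2.5cm,bottom=3cm,left=2cm,right=2cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Sl}{\mathbb{S}_{L,K}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bW}{\mathbf{W}}
\DeclareMathOperator{\Tr}{Tr}

\title{A short proof of the Mermin--Wagner theorem\\ for dimers, monomer double-dimers,\\ and spatial random permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Mermin--Wagner theorem of Taggi and Wu bounds by $c\sqrt{K/\log L}$ the averaged two-point functions and loop connection probabilities of dimer models on an $L\times L\times K$ torus. We give a short proof, which yields the stronger pointwise bound $C|x|^{-c/K}$, uniformly in the monomer activity. We tilt the edge weights by the gradient of a function that is constant on $2\times2$ blocks. Each plaquette then inserts between two transfer matrices a $2\times 2$ matrix that is a rotation to first order, and H\"older's inequality for traces finishes the proof. With a dilation in place of the rotation, the argument also covers the general multi-occupancy model and its complex spin representation.
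\end{abstract}

\section{Introduction}

We consider three models on two-dimensional slabs: the \emph{dimer model}, the \emph{monomer double-dimer model}, and \emph{spatial random permutations}. Slabs are not planar, so Kasteleyn's method is unavailable. The \emph{Mermin--Wagner theorem} of Taggi and Wu \cite{TW} states that these models have neither long-range order nor macroscopic loops. We derive it, in a stronger form, from one elementary inequality for perfect matchings.

\subsection{Main results}

\paragraph{The dimer model.}
On $\Z^2$ the monomer--monomer correlation decays like $|x|^{-1/2}$, as predicted by Fisher and Stephenson \cite{FS} and proved by Dub\'edat \cite{Dub}. In three or more dimensions it does not decay \cite{T}. For a slab of side $L$ and thickness $K\le\sqrt{\log L}$, the bound of \cite{TW} on its average is $c\sqrt{K/\log L}$. Theorem~\ref{thm:dimer} gives a pointwise power law for every $K$. In particular, there is no long-range order as long as $K=o(\log L)$.

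\paragraph{The monomer double-dimer model and spatial random permutations.}
These are two descriptions of one system of disjoint loops. Without monomers, it has macroscopic loops in three dimensions \cite{QT}. On slabs, \cite{TW} bounds the averaged two-point function and the fraction of vertices in the loop of the origin by $c\sqrt{K/\log L}$, with $c$ depending on the monomer activity. Theorem~\ref{thm:mdd} gives power laws with absolute constants.

\paragraph{General weights.}
The framework of \cite{TW} also allows several dimers at a vertex. Theorem~\ref{thm:general} gives the corresponding bounds on spin correlations, two-point functions, loop connections and the magnetisation. It is not needed for the first two theorems.

\subsection{Discussion}

\paragraph{The method.}
A monomer is a source of flux. As in the method of McBryan and Spencer \cite{MS}, we measure this flux against the gradient of a slowly varying function $f$. This gains a factor $\ee^{-|f(o)-f(x)|}$, at the price of tilting the edge weights. The difficulty is to show that the price is of \emph{second} order in the gradient. Recurrence of the graph and reflection positivity do not suffice for this: on an even cycle, the correlation of two monomers at odd distance is always $1/2$.

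Our observation is that the first order cancels on plaquettes. If $f$ is constant on $2\times2$ blocks, the tilted edges come in pairs that face each other across a plaquette and carry opposite tilts. In the transfer matrix formalism, a dimer on one of these edges is an operator $b$, and a dimer on the other is its adjoint $b^*$. The first-order term is therefore a multiple of $b^*-b$. It is antisymmetric, so it changes norms only at second order.

The argument of \cite{TW} uses a complex spin representation, an external field, convexity of two-point functions, a Bogoliubov-type inequality and estimates in Fourier space. Our proof of Theorems~\ref{thm:dimer} and~\ref{thm:mdd} needs none of these. The only result we quote is the trace inequality \eqref{eq:holder}.

\paragraph{Earlier ideas and related work.}
The complex rotation with a logarithmic profile is due to McBryan and Spencer \cite{MS}. Koma and Tasaki \cite{KT} combined it with trace inequalities for quantum systems; see also \cite{BFU}. The transfer matrix for dimers is Lieb's \cite{Lieb}. Bounding operators inserted between transfer matrices is a form of reflection positivity, in the spirit of Gaussian domination \cite{FSS} and of the chessboard estimate \cite{FILS}. Exchanging colours along a path is classical; see \cite{KRS,QT,TW}. The description of the monomer double-dimer model as a dimer model on a doubled graph appears in \cite{KTW}. Section~\ref{sect:general} uses a variant of the spin representation of \cite{TW}, and the kernel of the Bargmann transform \cite{Barg}. We have not found the plaquette cancellation in the literature. For other results on non-planar dimers, see \cite{GRT} on weak perturbations of the planar model, \cite{HLRU} on correlation inequalities, and \cite{KTW} on long-range weights.

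\subsection{Definitions and main theorems}

Throughout, $L\ge4$ is even and $K\in2\N\cup\{1\}$. This includes all pairs allowed in \cite{TW}. Let $\T_L=(\Z/L\Z)^2$. The \emph{slab torus} $\Sl$ is the Cartesian product of $\T_L$ with the cycle $C_K$, where $C_1$ is a point and $C_2$ is a double edge.\footnote{One may also read $C_2$ as a single edge. This changes nothing in Sections~\ref{sect:block}--\ref{sect:MW}. In Section~\ref{sect:general} it amounts to halving $\beta$ on the double edges, which does not affect the proof.} The origin is $o$, and $|x|$ is the $\ell^\infty$ distance in $\T_L$ from $(x_1,x_2)$ to $(0,0)$.

\subsubsection{Dimer model}

For a graph $G$ and a set $A$ of its vertices, let $\D_G(A)$ be the set of perfect matchings of $G\setminus A$. For $G=\Sl$, the \emph{monomer--monomer correlation} is
\[
\mathcal C_{L,K}(o,x):=|\D_G(\{o,x\})|\,/\,|\D_G(\emptyset)|.
\]

\begin{thm}\label{thm:dimer}
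For every $x\in\Sl$ we have $\mathcal C_{L,K}(o,x)\le 2(1+|x|)^{-1/(128K)}$. In particular, for an absolute constant $C$,
\[
\sum_{x\in\Sl}\frac{\mathcal C_{L,K}(o,x)}{|\Sl|}\le C\sqrt{\frac K{\log L}} .
\]
\end{thm}

\subsubsection{Monomer double-dimer model and spatial random permutations}

Let $G=\Sl$ and $\rho\ge0$. A configuration is a triple $(M,d_1,d_2)$, where $M$ is a set of vertices and $d_1,d_2\in\D_G(M)$ are the blue and the red dimers. Its weight is $\rho^{|M|}$. We write $\Z_\rho$ for the total weight and $\mathbb P_\rho$, $\mathbb E_\rho$ for the associated probability and expectation. The dimers form disjoint loops. Let $\mathcal L_o$ be the vertex set of the loop through $o$, which is empty if $o\in M$.

The \emph{two-point function} $\mathbb G_\rho(o,x)$ is $\Z_\rho^{-1}$ times the total weight of the triples with $o,x\notin M$ and
\begin{align*}
&d_1\in\D_G(M\cup\{o,x\}),\quad d_2\in\D_G(M) &&\text{if $x$ is at odd distance from $o$,}\\
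&d_1\in\D_G(M\cup\{o\}),\quad d_2\in\D_G(M\cup\{x\}) &&\text{otherwise.}
\end{align*}

\begin{thm}\label{thm:mdd}
For every $\rho\ge0$ and $x\in\Sl$,
\[
\mathbb G_\rho(o,x)\le 2(1+|x|)^{-1/(256K)},\qquad
\mathbb P_\rho(x\in\mathcal L_o)\le 2\cdot6^4\,(1+|x|)^{-1/(256K)} .
\]
In particular, for an absolute constant $C$ and every $\varepsilon>0$, each of
\[
\frac{\mathbb E_\rho(|\mathcal L_o|)}{|\Sl|},\qquad
\varepsilon\,\mathbb P_\rho\big(|\mathcal L_o|>\varepsilon|\Sl|\big),\qquad
\sum_{x\in\Sl}\frac{\mathbb G_\rho(o,x)}{|\Sl|}
\]
is at most $C\sqrt{K/\log L}$.
\end{thm}

Orient blue dimers from even to odd vertices, and red dimers from odd to even ones. A configuration then becomes a permutation with nearest-neighbour jumps and set of fixed points $M$. So Theorem~\ref{thm:mdd} is also a statement about spatial random permutations.

\subsubsection{Multi-occupancy double-dimer model}

Write $\Sl=(V,E)$. Fix $\beta>0$ and a summable function $U:\N_0\to[0,1]$ that is positive at some $k\ge1$. A configuration $m$ places $m^1_e$ blue and $m^2_e$ red dimers on each edge $e$. Let $n_x=(n^1_x,n^2_x)$ count the blue and the red dimers at $x$. For a family $\bW=(W_x)_{x\in V}$ of \emph{vertex weights} $W_x:\N_0^2\to[0,\infty)$, set
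\begin{equation}\label{eq:ZW}
w_{\bW}(m):=\prod_{e\in E}\frac{\beta^{m^1_e+m^2_e}}{m^1_e!\,m^2_e!}\prod_{x\in V}W_x(n_x),\qquad Z(\bW):=\sum_m w_{\bW}(m).
\end{equation}
The model has the weight $W^U(p,q):=U(q)\one_{\{p=q\}}$ at every vertex, and we call its partition function $Z$. It has two natural two-point functions.
\begin{itemize}
\item $\mathcal G^{(1)}(o,x):=Z(\bW)/Z$, where the weights at $o$ and $x$ are changed to $U(p\vee q)\one_{\{|p-q|=1\}}$. If $x=o$, the weight at $o$ is changed to $U(q+1)\one_{\{p=q\}}$ instead.
\item $\mathcal G^{(2)}(o,x)$ is the probability that some loop visits both $o$ and $x$. Loops are formed by pairing blue with red dimers at each vertex, uniformly and independently.
\end{itemize}
In the spin representation of \cite{TW}, each vertex carries $z_x=(z^1_x,z^2_x)$, where $z^i_x=\ee^{\pm\mathrm i s^i_x}$ lies on the unit circle. For $r\in\N$ and $h\ge0$, let $\langle\cdot\rangle_h$ be the normalised complex measure whose density with respect to the uniform measure is proportional to
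\begin{equation}\label{eq:spin}
\exp\Big(\beta\sum_{\{x,y\}\in E}z_x\cdot z_y+2\beta h\sum_{x\in V}\cos(rs^1_x)\Big)\prod_{x\in V}\sum_{k\ge0}U(k)(z^1_xz^2_x)^{-k}.
\end{equation}

\begin{thm}\label{thm:general}
There are $c>0$ and $C<\infty$, depending only on $\beta$ and $U$, such that each of
\[
\langle\cos(rs^1_o)\cos(rs^1_x)\rangle_0,\qquad \mathcal G^{(1)}(o,x),\qquad \mathcal G^{(2)}(o,x)
\]
lies between $0$ and $C(1+|x|)^{-c/K}$, and has average over $x\in\Sl$ at most $C\sqrt{K/\log L}$. Moreover, for every $\tilde h>0$ there is $C'=C'(\beta,U,\tilde h)$ such that $\langle\cos(rs^1_o)\rangle_{h}\le C'\sqrt{K/\log L}$ for $h=\tilde h/|\Sl|$.
\end{thm}

At $\beta=0$ the spins at distinct vertices are independent and these bounds are trivial.

\subsection{Paper organisation and notation}

Section~\ref{sect:block} introduces block functions, and Section~\ref{sect:MS} proves the central inequality. Section~\ref{sect:MW} deduces Theorems~\ref{thm:dimer} and~\ref{thm:mdd}. Section~\ref{sect:general} proves Theorem~\ref{thm:general}.

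\paragraph{Notation.}
We write $\|\cdot\|$ for the operator norm, and $\|T\|_L=(\Tr(T^*T)^{L/2})^{1/L}$ for the Schatten norm. H\"older's inequality for traces \cite[Chapter 2]{Simon} states that, for trace class operators $T_k$ and bounded operators $B_k$ on a Hilbert space,
\begin{equation}\label{eq:holder}
|\Tr(B_1T_1\cdots B_LT_L)|\le\prod_{k=1}^L\|B_k\|\,\|T_k\|_L .
\end{equation}
If $T$ is self-adjoint then $\|T\|_L^L=\Tr T^L$, because $L$ is even. The product $z\cdot w=\sum_jz_jw_j$ is bilinear, also for complex vectors.

\section{Block functions}\label{sect:block}

Let $H$ be a finite bipartite graph with $|H|$ vertices, possibly with multiple edges. Let $G=(V,E)$ be the Cartesian product $\T_L\times H$, and fix $\sigma:V\to\{\pm1\}$ with opposite signs on neighbours. We denote by $E_1$ and $E_2$ the sets of edges parallel to the two axes of $\T_L$.

A \emph{block function} is a function $f:\T_L\to\R$ that is constant on each block $\{2i,2i+1\}\times\{2j,2j+1\}$. Its \emph{energy} $\En(f)$ is the sum of $(f(x)-f(y))^2$ over the edges of $\T_L$. We regard $f$ as a function on $V$, and give each edge $e=\{u,v\}$ the \emph{tilt}
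\[
a_e:=\sigma(u)f(u)+\sigma(v)f(v)=\pm\big(f(u)-f(v)\big).
\]
The tilt vanishes outside $E_1\cup E_2$, and $\sum_ea_e^2=|H|\,\En(f)$.

The \emph{rows} $R_k=\{v\in V:v_2=k\}$ are copies of a single graph $R$. A \emph{plaquette} is a set $P=\{u,v,u',v'\}$, where, for some $i,j$ and $y\in H$,
\[
u=(2i+1,2j,y),\quad v=(2i+2,2j,y),\quad u'=(2i+1,2j+1,y),\quad v'=(2i+2,2j+1,y).
\]
The plaquettes partition $V$. Put $e_P=\{u,v\}$, $e'_P=\{u',v'\}$ and $a_P=a_{e_P}$. Passing from row $2j$ to row $2j+1$ preserves $f$ and reverses $\sigma$, and all other edges of $E_1$ lie inside blocks. Hence
\begin{equation}\label{eq:pairs}
a_{e'_P}=-a_P,\qquad a_e=0\ \text{ for every $e\in E_1$ not of the form $e_P$ or $e'_P$.}
\end{equation}
Exchanging the two axes preserves $G$ and the class of block functions. So estimates proved for $E_1$ also hold for $E_2$.

\begin{lem}[Logarithmic block function]\label{lem:log}
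For each integer $0\le D\le L/2$ there are a block function $g$ and a number $\ell\ge0$ such that $g$ changes by at most $1$ along each edge, and
\[
g(x)=\ell\ \text{ if }|x|\le1,\qquad g(x)=0\ \text{ if }|x|\ge D-1,\qquad \En(g)=16\ell,\qquad \ell\ge\log\tfrac{1+D}4 .
\]
\end{lem}

\begin{proof}
For $D\le3$ take $g=0$ and $\ell=0$. Otherwise let $n=\lfloor D/2\rfloor-1$ and $Q_k=\{-2k,\dots,2k-1\}^2$, and set
\[
g=\sum_{k=1}^n\frac1k\one_{Q_k},\qquad \ell=\sum_{k=1}^n\frac1k\ge\log\lfloor D/2\rfloor\ge\log\frac{1+D}4 .
\]
Each $Q_k$ is a union of blocks, contains $\{|x|\le1\}$, and is contained in $\{|x|\le D-2\}$. It has $16k$ boundary edges, and these boundaries are disjoint. Thus $\En(g)=\sum_k16k/k^2=16\ell$.
\end{proof}

\section{McBryan--Spencer-type inequality}\label{sect:MS}

This section contains the main argument. Give weight $1$ to the edges of $E_1\cup E_2$. Give the edges of $H$ arbitrary non-negative weights, the same in every copy of $H$. Let $w(d)$ be the product of the edge weights of a matching $d$, and put
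\[
Z_G(A):=\sum_{d\in\D_G(A)}w(d).
\]
We define $Z_R$ in the same way for the row graph $R$.

\subsection{The transfer matrix}

Our matrices are indexed by the subsets of $R$. For $S,S',B\subset R$, let
\[
T(S,S'):=\one_{\{S\cap S'=\emptyset\}}Z_R(S\cup S'),\qquad b_B(S,S'):=\one_{\{S\cap B=\emptyset,\ S'=S\cup B\}} .
\]
The matrix $T$ is symmetric. Its entry $T(S,S')$ is the total weight of a row in which $S$ is matched to the previous row and $S'$ to the next. Therefore
\begin{equation}\label{eq:trace}
Z_G(\emptyset)=\Tr T^L=\|T\|_L^L .
\end{equation}
Each row and column of $b_B$ has at most one non-zero entry, so $\|b_B\|\le1$. Also $b_Bb_{B'}=b_{B\cup B'}$ for disjoint $B,B'$. Directly from the definitions,
\begin{equation}\label{eq:delete}
(b_B\,T\,b_{B'}^*)(S,S')=\one_{\{S,S',B,B'\text{ pairwise disjoint}\}}\,Z_R(S\cup S'\cup B\cup B').
\end{equation}
In words, we can delete vertices from a row by multiplying $T$ on \emph{either} side. Forcing a dimer on an edge $e$ of weight $1$ is the same as deleting its endpoints, so it is effected by $b_e$ on the left or by $b_e^*$ on the right.

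\begin{lem}[Plaquette cancellation]\label{lem:plaquette}
For every edge $e$ of $R$ and every $\alpha\in\R$,
\[
\big\|\big(I+(\ee^{\alpha}-1)b_e^*\big)\big(I+(\ee^{-\alpha}-1)b_e\big)\big\|\le \ee^{2\alpha^2}.
\]
\end{lem}

\begin{proof}
The matrix is block diagonal. It is the identity on the sets containing exactly one endpoint of $e$. On each pair $(S,S\cup e)$ with $S\cap e=\emptyset$, it equals
\[
\begin{pmatrix}1&0\\ \ee^\alpha-1&1\end{pmatrix}\begin{pmatrix}1&\ee^{-\alpha}-1\\0&1\end{pmatrix}
=\begin{pmatrix}1&-\sinh\alpha\\ \sinh\alpha&1\end{pmatrix}+(\cosh\alpha-1)\begin{pmatrix}0&1\\1&-2\end{pmatrix}.
\]
The first matrix on the right is $\cosh\alpha$ times a rotation, and the last has norm at most $3$. So the norm is at most $1+4(\cosh\alpha-1)\le\cosh2\alpha\le \ee^{2\alpha^2}$.
\end{proof}

\subsection{Statement and proof of the inequality}

\begin{thm}[McBryan--Spencer-type inequality]\label{thm:MS}
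For every $A\subset V$ and every block function $f$,
\[
Z_G(A)\le Z_G(\emptyset)\,\exp\Big(\sum_{v\in A}\sigma(v)f(v)+2|H|\,\En(f)\Big).
\]
\end{thm}

\begin{proof}
Let $X_i(d)=\sum_{e\in d\cap E_i}a_e$. We first show that, for $i=1,2$,
\begin{equation}\label{eq:onedirection}
\sum_{d\in\D_G(A)}w(d)\,\ee^{2X_i(d)}\le Z_G(\emptyset)\exp\Big(4\sum_{e\in E_i}a_e^2\Big).
\end{equation}
It is enough to treat $i=1$. The left-hand side equals $\Tr(T_0T_1\cdots T_{L-1})$, where $T_k$ is the transfer matrix of row $k$ with $A_k=A\cap R_k$ deleted and with weight $\ee^{2a_e}$ on its edges $e\in E_1$. Write each such weight as $1+(\ee^{2a_e}-1)$ and expand. Then \eqref{eq:pairs} and \eqref{eq:delete} give
\[
T_{2j}=b_{A_{2j}}\,T\,\prod_P\big(I+(\ee^{2a_P}-1)b_{e_P}^*\big),\qquad
T_{2j+1}=\prod_P\big(I+(\ee^{-2a_P}-1)b_{e_P}\big)\,T\,b_{A_{2j+1}}^* .
\]
Here $P$ runs over the plaquettes in rows $2j$ and $2j+1$, and $e_P$, $e'_P$ are the same edge of $R$. Factors belonging to different plaquettes commute, since they act on disjoint sets of vertices. By Lemma~\ref{lem:plaquette},
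\[
T_{2j}T_{2j+1}=b_{A_{2j}}\,T\,O_j\,T\,b^*_{A_{2j+1}},\qquad\text{where}\quad\|O_j\|\le\prod_P\ee^{8a_P^2}.
\]
Now \eqref{eq:holder} and \eqref{eq:trace} bound the trace by $Z_G(\emptyset)\exp(8\sum_Pa_P^2)$, the sum being over all plaquettes. By \eqref{eq:pairs}, this is \eqref{eq:onedirection}.

Each block has as many vertices of either sign, so $\sum_{v\in V}\sigma(v)f(v)=0$. A matching $d\in\D_G(A)$ covers each vertex outside $A$ once, and hence
\[
X_1(d)+X_2(d)=\sum_{v\notin A}\sigma(v)f(v)=-\sum_{v\in A}\sigma(v)f(v).
\]
By the Cauchy--Schwarz inequality and \eqref{eq:onedirection},
\[
Z_G(A)\,\ee^{-\sum_{v\in A}\sigma(v)f(v)}=\sum_{d\in\D_G(A)}w(d)\,\ee^{X_1(d)}\ee^{X_2(d)}\le Z_G(\emptyset)\exp\Big(2\sum_{e\in E}a_e^2\Big).
\]
Since $\sum_ea_e^2=|H|\,\En(f)$, the theorem follows.
\end{proof}

\section{Mermin--Wagner theorem}\label{sect:MW}

We now insert the function of Lemma~\ref{lem:log} into Theorem~\ref{thm:MS}.

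\begin{prop}[Cost of an isolated charge]\label{prop:charge}
Let $0\le D\le L/2$ and $A=A'\cup A''$. Suppose that $|v|\le1$ on $A'$, that $|v|\ge D-1$ on $A''$, and that $\sum_{v\in A'}\sigma(v)\ne0$. Then
\[
Z_G(A)\le2(1+D)^{-1/(128|H|)}\,Z_G(\emptyset).
\]
\end{prop}

\begin{proof}
Take $f=\pm\tau g$ with $\tau=1/(64|H|)$, choosing the sign so that $\sum_{v\in A}\sigma(v)f(v)\le-\tau\ell$. The exponent in Theorem~\ref{thm:MS} is then at most $-\tau\ell+32|H|\tau^2\ell=-\ell/(128|H|)$. Finally, $\ell\ge\log\frac{1+D}4$.
\end{proof}

To pass to averages, note that at most $8(k+1)$ points of $\T_L$ have $|x|=k$, and that $\ee^{-u}\le u^{-1/2}$ for $u>0$. So, for $0<c\le1$,
\begin{equation}\label{eq:average}
\sum_{x\in\Sl}\frac{(1+|x|)^{-c/K}}{|\Sl|}\le\frac8{L^2}\sum_{k=0}^{L/2}(k+1)^{1-c/K}\le8L^{-c/K}\le8\sqrt{\frac K{c\log L}} .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:dimer}]
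Apply Proposition~\ref{prop:charge} with $H=C_K$, unit weights, $A'=\{o\}$, $A''=\{x\}$ and $D=|x|$. Then use \eqref{eq:average}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mdd}]
Let $G$ consist of two copies $\Sl\times\{1\}$ and $\Sl\times\{2\}$ of the slab, with $(y,1)$ joined to $(y,2)$ by an edge of weight $\rho$ for every $y$. Then $G=\T_L\times H$ with $H$ bipartite and $|H|=2K$. A triple $(M,d_1,d_2)$ is a perfect matching of $G$ with the same weight: put $d_i$ in copy $i$, and use the joining edges at $M$. Thus $\Z_\rho=Z_G(\emptyset)$. In the same way,
\[
\mathbb G_\rho(o,x)=Z_G\big(\{(o,1),(x,i)\}\big)/Z_G(\emptyset),
\]
where $i=1$ if $x$ is at odd distance from $o$, and $i=2$ otherwise. Proposition~\ref{prop:charge} with $D=|x|$ gives the first bound.

The second bound is trivial for $|x|\le3$. Let $|x|\ge4$, and take a configuration with $x\in\mathcal L_o$. The loop consists of two arcs from $o$ to $x$. Exchange the colours along the arc whose first dimer is red. Now $o$ carries two blue dimers $\{o,u\}$ and $\{o,u'\}$, and $x$ carries two dimers $\{x,v\}$ and $\{x,v'\}$ of colour $i$, with $i$ as above. Every other vertex outside $M$ still has one dimer of each colour. Delete these four dimers. What remains is an element of $\D_G(A'\cup A'')$ with the original weight, where
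\[
A'=\{(o,1),(o,2),(u,1),(u',1)\},\qquad A''=\{(x,1),(x,2),(v,i),(v',i)\}.
\]
We have $\sum_{A'}\sigma=\pm2$, so Proposition~\ref{prop:charge} applies with $D=|x|$. The original configuration can be recovered from this matching, the four deleted edges, and the knowledge of which edge at $o$ was red. There are at most $6^4$ choices for these edge data, which proves the second bound.

The remaining claims follow from $\mathbb E_\rho(|\mathcal L_o|)=\sum_x\mathbb P_\rho(x\in\mathcal L_o)$, from \eqref{eq:average}, and from Markov's inequality.
\end{proof}

\section{Multi-occupancy double-dimer model}\label{sect:general}

We prove Theorem~\ref{thm:general} by the same method. Since occupation numbers are now unbounded, the transfer matrix acts on an $L^2$ space, and a dilation replaces the rotation of Lemma~\ref{lem:plaquette}. In this section $G=\Sl$ and $\sigma(o)=1$. The constants $c,C,C_1$ depend only on $\beta$ and $U$, and $c,C$ may change from line to line.

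For $n\in\N_0^2$ write $\bar n=n^1+n^2$. All vertex weights below satisfy $0\le W(n)\le \ee^{2\bar n}$. We say that $\bW$ has \emph{defects in $A$} if $W_x=W^U$ for $x\notin A$, and $W_x(n)\le \ee^{\bar n}$ for $x\in A$.

\subsection{The transfer operator}

Let $\mu_W$ be the complex measure on $\{z\in\mathbb C^2:|z^1|=|z^2|=\ee^3\}$ with density $\sum_nW(n)z^{-n}$ with respect to the uniform probability measure, where $z^n=(z^1)^{n^1}(z^2)^{n^2}$. The series converges uniformly, and $\int z^n\,d\mu_W=W(n)$ for $n\in\N_0^2$. Expanding the exponential shows that
\begin{equation}\label{eq:integral}
Z(\bW)=\int\exp\Big(\beta\sum_{\{x,y\}\in E}z_x\cdot z_y\Big)\prod_{x\in V}\mu_{W_x}(dz_x).
\end{equation}
For $z\in\mathbb C^d$ and $\xi\in\R^d$, set
\[
\phi_z(\xi):=\pi^{-d/4}\exp\Big(-\tfrac12\,\xi\cdot\xi+\sqrt{2\beta}\,z\cdot\xi-\tfrac\beta2\,z\cdot z\Big).
\]
With the bilinear pairing $(\psi,\psi')=\int\psi\psi'\,d\xi$, a Gaussian integral gives $(\phi_z,\phi_w)=\ee^{\beta z\cdot w}$. Take $d=2|R|$, and let $T_k$ be the operator on $L^2(\R^d)$ with kernel
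\[
T_k(\xi,\xi'):=\int\phi_z(\xi)\,\phi_z(\xi')\exp\Big(\beta\sum_{\{x,y\}\in E,\ x,y\in R_k}z_x\cdot z_y\Big)\prod_{x\in R_k}\mu_{W_x}(dz_x).
\]
It is trace class, being an integral of uniformly bounded rank-one operators against a finite measure. Its kernel is symmetric, and the substitution $z\mapsto\bar z$ shows that it is real. So $T_k$ is self-adjoint. By \eqref{eq:integral}, $Z(\bW)=\Tr(T_0\cdots T_{L-1})$. Likewise $\|T_k\|_L^L=\Tr T_k^L$ is the partition function in which the weights of row $k$ are copied to all rows.

\begin{lem}[Chessboard bound]\label{lem:chess}
If $\bW$ has defects in $A$, and $\theta_x\in[0,1]$ for all $x$, then
\[
\sum_mw_{\bW}(m)\exp\Big(\sum_x\theta_x\bar n_x\Big)\le C^{|A|+\sum_x\theta_x}\,Z .
\]
\end{lem}

\begin{proof}
Write $Z[W]$ for the partition function with the weight $W$ at every vertex. Apply \eqref{eq:holder} to the transfer operators in each coordinate direction in turn, omitting the third if $K=1$. Each step replaces a family of weights by families that are constant in that direction. The result is the chessboard estimate
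\[
Z(\bW')\le\prod_{x\in V}Z[W'_x]^{1/|V|},
\]
which we use with $W'_x(n)=W_x(n)\ee^{\theta_x\bar n}$.

Summing freely over each $m^i_e$ gives $Z[W]\le\exp(2\beta \ee^4|E|)$ whenever $W(n)\le \ee^{2\bar n}$. Placing $k$ dimers of each colour on the edges of one perfect matching gives $Z\ge(\beta^kU(k)/k!)^{|V|}$, and we choose $k$ with $U(k)>0$. So $Z[W]\le C^{|V|}Z$, which handles $x\in A$. For $x\notin A$, Jensen's inequality gives
\[
Z[W^U\ee^{\theta_x\bar n}]/Z\le\big(Z[W^U\ee^{\bar n}]/Z\big)^{\theta_x}\le C^{\theta_x|V|}.\qedhere
\]
\end{proof}

\begin{lem}[Plaquette cancellation by dilation]\label{lem:dilation}
For $|t|<1$ there is an operator $O$ on $L^2(\R^2)$ with $\|O\|=(1-t^2)^{-1/2}$ such that, for all $z,w\in\mathbb C^2$,
\[
(\phi_z,O\phi_w)=\exp\Big(\beta\big(t\,z_1z_2-t\,w_1w_2+\sqrt{1-t^2}\;z\cdot w\big)\Big).
\]
\end{lem}

\begin{proof}
Let $\lambda=\sqrt{(1-t)/(1+t)}$. The dilation $\Delta_t\psi(\xi)=\sqrt\lambda\,\psi(\lambda\xi)$ is unitary on $L^2(\R)$. For $z,w\in\mathbb C$, a Gaussian integral gives
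\begin{align*}
(\phi_z,\Delta_t\phi_w)&=\sqrt{\frac{2\lambda}{1+\lambda^2}}\,\exp\Big(\beta\frac{(z+\lambda w)^2}{1+\lambda^2}-\frac\beta2(z^2+w^2)\Big)\\
&=(1-t^2)^{1/4}\exp\Big(\frac{\beta t}2(z^2-w^2)+\beta\sqrt{1-t^2}\,zw\Big).
\end{align*}
In two variables, $\phi_z$ factorises in the coordinates $\xi_\pm=(\xi_1\pm\xi_2)/\sqrt2$ and $z_\pm=(z_1\pm z_2)/\sqrt2$. Take $O=(1-t^2)^{-1/2}\Delta_t\otimes\Delta_{-t}$ in these coordinates, and use $z_+^2-z_-^2=2z_1z_2$.
\end{proof}

\subsection{Decay of correlations}

\begin{prop}[Cost of an isolated charge]\label{prop:general}
Let $\bW$ have defects in $A\ni o$. Let $0\le D\le L/2$, and suppose that $|x|\ge D$ for all $x\in A\setminus\{o\}$. If $D>0$, suppose also that $W_o(p,p)=0$ for all $p$. Then
\[
Z(\bW)\le C^{|A|}(1+D)^{-c/K}\,Z .
\]
\end{prop}

\begin{proof}
For $D=0$ this is Lemma~\ref{lem:chess}. Otherwise, splitting $W_o$ into two parts, we may assume that $n^1_o-n^2_o$ has a fixed sign on its support. Let $f=\pm\tau g$ with this sign, where $0<\tau\le1/8$ and $g$ is given by Lemma~\ref{lem:log}. Put $X_i(m)=\sum_{e\in E_i}a_e(m^1_e-m^2_e)$. Whenever $w_{\bW}(m)>0$,
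\begin{equation}\label{eq:flux}
X_1+X_2=\sum_x\sigma(x)f(x)(n^1_x-n^2_x)=f(o)(n^1_o-n^2_o)\ge\tau\ell .
\end{equation}

For each plaquette $P=\{u,v,u',v'\}$ let $t_P=4a_P$. Then $|t_P|\le1/2$ and $\sum_Pt_P^2\le8K\En(f)$. We multiply the parameter $\beta$ on the four edges of $P$ by the following factors:
\begin{center}
\begin{tabular}{c|ccc}
 & $e_P$ & $e'_P$ & $\{u,u'\}$ and $\{v,v'\}$\\ \hline
blue & $1+t_P$ & $1-t_P$ & $\sqrt{1-t_P^2}$\\
red & $1-t_P$ & $1+t_P$ & $\sqrt{1-t_P^2}$
\end{tabular}
\end{center}
This multiplies $w_{\bW}(m)$ by a positive number, which we call $\ee^{Y_1(m)}$. For $|t|\le1/2$ we have $\log(1+t)\ge t-t^2$, and hence $\log\sqrt{1-t^2}\ge-t^2$. Together with \eqref{eq:pairs}, this gives
\begin{equation}\label{eq:compare}
4X_1\le Y_1+J_1,\qquad\text{where}\quad J_1:=\sum_Pt_P^2\sum_{x\in P}\bar n_x .
\end{equation}

In \eqref{eq:integral}, the change of parameters is obtained by inserting between $T_{2j}$ and $T_{2j+1}$ a tensor product $O_j$ of operators from Lemma~\ref{lem:dilation}. For each plaquette in these two rows we take $t=t_P$ in the blue variables of $u,v$, and $t=-t_P$ in the red ones. So \eqref{eq:holder} gives
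\[
\sum_mw_{\bW}\,\ee^{Y_1}=\Tr\prod_jT_{2j}O_jT_{2j+1}\le\prod_P(1-t_P^2)^{-1}\prod_k\|T_k\|_L .
\]
Copying row $k$ to all rows produces $L|A\cap R_k|$ defects, so $\|T_k\|_L\le C^{|A\cap R_k|}Z^{1/L}$ by Lemma~\ref{lem:chess}. That lemma also applies directly to $\ee^{J_1}$. Hence, for some $C_1\ge1$,
\begin{equation}\label{eq:four}
\sum_mw_{\bW}\,\ee^{Y_1}\le C^{|A|}\ee^{C_1K\En(f)}Z,\qquad \sum_mw_{\bW}\,\ee^{J_1}\le C^{|A|}\ee^{C_1K\En(f)}Z .
\end{equation}
Exchanging the axes gives $Y_2$ and $J_2$ with the same properties. By \eqref{eq:flux}, \eqref{eq:compare} and convexity,
\[
\ee^{\tau\ell}\le \ee^{(Y_1+J_1+Y_2+J_2)/4}\le\tfrac14\big(\ee^{Y_1}+\ee^{J_1}+\ee^{Y_2}+\ee^{J_2}\big).
\]
Summing against $w_{\bW}$ and using \eqref{eq:four}, we get $Z(\bW)\le C^{|A|}\exp(-\tau\ell+16C_1K\tau^2\ell)\,Z$. Choose $\tau=1/(32C_1K)$, and recall that $\ell\ge\log\frac{1+D}4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
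By \eqref{eq:average}, the bounds on the averages follow from the pointwise bounds. The pointwise bound on $\mathcal G^{(1)}$ is Proposition~\ref{prop:general} with $A=\{o,x\}$ and $D=|x|$.

\emph{Spin correlations.} Expanding \eqref{eq:spin} at $h=0$ gives \eqref{eq:ZW} with the weights $W^U$. Inserting a factor $(z^1_y)^k$, with $k\in\Z$, changes the weight at $y$ to $U(q)\one_{\{p+k=q\}}$. Since $2\cos(rs^1_y)=(z^1_y)^r+(z^1_y)^{-r}$, Proposition~\ref{prop:general} with $D=\min_i|x_i|$ gives, for $j\ge1$,
\begin{equation}\label{eq:multi}
0\le\Big\langle\cos(rs^1_o)\prod_{i=1}^j\cos(rs^1_{x_i})\Big\rangle_0\le C^{j+1}\sum_{i=1}^j(1+|x_i|)^{-c/K}.
\end{equation}
The case $j=1$ is the required bound.

\emph{Magnetisation.} Expand the numerator and the denominator of $\langle\cos(rs^1_o)\rangle_h$ in powers of $h$, after dividing both by $Z$. All terms are non-negative, so the denominator is at least $1$. The constant term of the numerator vanishes, because $\sum_x\sigma(x)(n^1_x-n^2_x)=0$ for every $m$. For $h=\tilde h/|V|$, the bounds \eqref{eq:multi} and \eqref{eq:average} therefore give
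\[
\langle\cos(rs^1_o)\rangle_h\le\sum_{j\ge1}\frac{(2\beta\tilde h)^j}{j!}\,C^{j+1}\,8j\sqrt{\frac K{c\log L}}=C'\sqrt{\frac K{\log L}} .
\]

\emph{Loop connections.} We may assume $x\ne o$. An equivalent description of the model places $m_e$ numbered dimers on each edge with weight $\beta^{m_e}/m_e!$, and then colours and pairs them. A vertex with $k$ pairs receives the weight $U(k)/k!$, and every pair must have one dimer of each colour. If a loop visits $o$ and $x$, choose by a fixed rule one of its pairs at $o$ and one at $x$. These cut the loop into two arcs. Exchange the colours along one arc, keeping the pairing.

This map preserves the weight. In its image the two chosen pairs are the only monochromatic ones, so it is at most two-to-one. A vertex with $k+1$ dimers of one colour and $k-1$ of the other admits $(k+1)!/2$ pairings with exactly one monochromatic pair. Hence $\mathcal G^{(2)}(o,x)\le2Z(\bW)/Z$, where $\bW$ has defects in $\{o,x\}$ given by
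\[
W_o(p,q)=W_x(p,q)=\tfrac{k+1}2\,U(k)\,\one_{\{|p-q|=2\}},\qquad k=\tfrac{p+q}2 .
\]
Proposition~\ref{prop:general} with $D=|x|$ concludes the proof.
\end{proof}

\begin{rem}[More colours]
The appendix of \cite{TW} describes a model with $N$ pairs of colours, which includes the monomer double-dimer model with an extra factor $N$ per loop. The proof above applies with $z_x\in\mathbb C^{2N}$ and constants depending on $N$. One tilts only the pair of colours that is unbalanced at $o$, and for loop connections one sums over the $N$ pairs.
\end{rem}

\end{document}
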